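\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Iso}{\mathrm{Iso}}
\newcommand{\mat}{\mathrm{Mat}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\frn}{\mathfrak{n}}
\newcommand{\frl}{\mathfrak{l}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\spn}{span}

\begin{document}
\title[Classification of Flat Homogeneous Spaces]{On the Classification of Flat Pseudo-Riemannian Homogeneous Spaces}
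\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a flat pseudo-Riemannian homogeneous manifold, complete or not, with development image $D\subseteq\RR^n_s$. We complete the classification of these manifolds for $s=2$. For $n\geq5$ there are exactly seven domains $D$. Six are translationally isotropic, the case treated by Duncan and Ihrig, which was believed to be the only one. The seventh is bounded by a cubic, and we determine its homogeneous quotients. Translational isotropy fails in every signature with $s\geq2$ and $n\geq5$, but we prove that $D$ always has coisotropic boundary and, for $s\geq1$, is a vector bundle over a compact homogeneous space of dimension less than $s$. In every signature, and for given linear part, we classify the isometric group actions whose centralizer is transitive or has an open orbit, and we determine the open orbits. This answers a question of Globke.
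\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A flat pseudo-Riemannian homogeneous manifold $M$ of signature $(n-s,s)$, where $n-s\geq s$, comes with two invariants. One is its development image $D$, an open orbit of a group of isometries of the pseudo-Euclidean space $\RR^n_s$. The other is its affine holonomy group $\Gamma\subset\Iso(\RR^n_s)$, whose centralizer has an open orbit containing $D$. The manifold is geodesically complete precisely if $D=\RR^n_s$.

The problem of classifying these manifolds goes back to Wolf \cite{wolf1,wolf2}, who studied the complete ones. Baues and Globke \cite{baues,BG} found non-abelian fundamental and holonomy groups, and Globke \cite{globke} showed that a complete $M$ is diffeomorphic to the product of a nilmanifold and a vector space. Much less is known without completeness, and Baues \cite[Section 1]{baues} lists even the simply connected case as an unsolved problem. Duncan and Ihrig settled the Lorentzian case \cite{DI1}. In signature $(n-2,2)$ they gave a classification \cite{DI3} under the hypothesis that $D$ is \emph{translationally isotropic}, meaning that the space $T$ of translations preserving $D$ contains $T^\perp$. This left the question whether the hypothesis always holds. Globke \cite{supplement} proved it for open orbits of the full centralizer of $\Gamma$, provided the linear holonomy is abelian, and asked whether this proviso is needed. He also concluded that every development image with $s\leq3$ is translationally isotropic, so that the list of Duncan and Ihrig would be complete. However, $D$ can be smaller than an orbit of the full centralizer, and we will see that this conclusion is false.

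This article settles both questions in all signatures and completes the classification for $s=2$.

In Section \ref{sec_boundary} we study $D$ in arbitrary signature. Its boundary is coisotropic (Proposition \ref{prop_coiso}), and $D$ meets every negative definite affine subspace of dimension $s$ (Theorem \ref{thm_meet}). It follows that for $s\geq1$ it is a vector bundle over a compact homogeneous space of dimension at most $s-1$ (Theorem \ref{thm_bundle}). This bound is sharp.

These properties are what translational isotropy would predict. Nevertheless, in Section \ref{sec_examples} we find a homogeneous domain $D_5\subset\RR^5_2$ which is not translationally isotropic, and one in $\RR^{14}_7$ which is preserved by no non-zero translation at all.

In Section \ref{sec_index2} we show that $D_5\times\RR^{n-5}$ is the only exception for $s=2$. So there are exactly seven simply connected flat homogeneous spaces of signature $(n-2,2)$ if $n\geq5$ (Theorem \ref{thm_seven}). The manifolds missing from the earlier list are parameterized by a discrete subgroup $\Lambda\subset\RR^{n-5}$ and a homomorphism $\Lambda\to\RR$ (Theorem \ref{thm_quotients}). The proof relies on a result about polynomials with isotropic gradient, given in Appendix \ref{sec_appendix}.

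Section \ref{sec_centralizer} concerns the group $\Gamma$, again in all signatures. Theorem \ref{thm_centralizer} decides when its centralizer has an open orbit and when it is transitive, and describes the open orbits by matrices of maximal rank. These orbits are always translationally isotropic, which answers Globke's question. Theorem \ref{thm_invariants} gives complete conjugacy invariants. In particular this applies to all complete $M$. Here the linear holonomy representation is taken as given, and we do not attempt to list such representations. For complete spaces with non-degenerate orbits, whose study was begun in \cite{globke}, Section \ref{sec_nondeg} gives a normal form.

\section{Prerequisites on Flat Homogeneous Spaces}\label{sec_prelim}

Throughout, $V=\RR^n_s$ and manifolds are connected. The Killing fields of $V$ are the fields $X(x)=Ax+v$ with $A$ skew-adjoint, written $X=(A,v)$. The flat connection is $\nabla$.

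\subsection{Development and Holonomy}

A \emph{homogeneous domain} is an open orbit of a connected Lie subgroup of $\Iso(V)$. If $M$ is flat and homogeneous, its development map is a covering onto a homogeneous domain $D$. The affine holonomy group $\Gamma$ preserves $D$ and commutes with a connected group of isometries acting transitively on $D$. If $D$ is simply connected, then $M=D/\Gamma$. See \cite{baues,DI2} for these facts. The next lemma is due to Wolf \cite{wolf1}; for open orbits see \cite[Proposition 3.10]{baues} or \cite[Section 2]{BG}.

\begin{lem}\label{lem_wolf}
If the centralizer of $\Gamma\subset\Iso(V)$ has an open orbit, then each $\gamma\in\Gamma$ has the form $\gamma=(I+A,v)=\exp(A,v)$, with $A$ skew-adjoint, $A^2=0$ and $Av=0$.
\end{lem}

\subsection{The Singular Set}

For a homogeneous domain $D$, let $G$ be the identity component of its stabilizer in $\Iso(V)$ and $\frg$ the Lie algebra of $G$. Put $\frg x=\{X(x)\mid X\in\frg\}$. The \emph{singular set}
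\[
S=\{x\in V\mid \frg x\neq V\}
\]
is a proper real algebraic subset, and $D$ is a connected component of $V\setminus S$. So $G$ is also the identity component of the stabilizer of $S$, which is a real algebraic group. The translations preserving $D$ are those preserving $S$, and they form a vector space $T$.

Each irreducible component $\Sigma$ of $S$ is $G$-invariant. A \emph{generic} point of $\Sigma$ is a non-singular point lying on no other component. Near such a point $S$ is a submanifold, which is Zariski dense in $\Sigma$. If $\Sigma$ has codimension one, its ideal is principal (see \cite{BCR} for these facts). Let $f$ be the product of generators of these principal ideals, with $f=1$ if there are none. Affine maps preserve degrees, so
\begin{equation}\label{eq_character}
Xf=\chi(X)f\qquad(X\in\frg)
\end{equation}
for a character $\chi$ of $\frg$. If $f$ is not constant, then $\chi\neq0$ because $G$ has an open orbit. In that case $df\neq0$ wherever $f\neq0$.

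\section{The Boundary of a Homogeneous Domain}\label{sec_boundary}

We keep the notation $D,G,S,f$.

\begin{lem}\label{lem_normal}
If $y\in S$, then $y+(\frg y)^\perp\subseteq S$.
\end{lem}
\begin{proof}
Let $0\neq\nu\perp\frg y$. For $X=(A,v)\in\frg$ we have
$\ip{X(y+\nu)}{\nu}=\ip{X(y)}{\nu}+\ip{A\nu}{\nu}=0$.
So $\frg(y+\nu)\neq V$.
\end{proof}

\begin{prop}\label{prop_coiso}
Let $y$ be a generic point of a component $\Sigma$ of $S$. Then the normal space $P_y=(\mathrm{T}_y\Sigma)^\perp$ is totally isotropic. In particular, $\Sigma$ has codimension at most $s$. If the codimension is $s$, then $\Sigma=y+P_y^\perp$.
\end{prop}
\begin{proof}
Since $\frg y\subseteq\mathrm{T}_y\Sigma$, Lemma \ref{lem_normal} gives $y+P_y\subseteq S$. Hence $P_y\subseteq\mathrm{T}_y\Sigma=P_y^\perp$.

Assume $\dim P_y=s$. For $y'\in y+P_y$ near $y$ we have $P_y\subseteq \mathrm{T}_{y'}\Sigma=P_{y'}^\perp$, so $P_{y'}=P_y$ by maximality. Let $\nu$ be a normal field near $y$, and let $\II(a,b)=-\ip{\nabla_a\nu}{b}$ be the associated second fundamental form on $P_y^\perp$. It is symmetric, and we have just seen that $P_y$ lies in its kernel. So it descends to the positive definite space $P_y^\perp/P_y$.

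Suppose $\II\neq0$. Then $\II(\cdot,w)=\kappa\ip{\cdot}{w}$ for some $\kappa\neq0$ and some $w\in P_y^\perp$ with $\ip{w}{w}>0$. For $X=(A,v)\in\frg$, differentiating $\ip{X}{\nu}=0$ in the direction $w$ gives $\ip{A\nu}{w}=-\kappa\ip{X(y)}{w}$. Thus $\nu$ and $w$ are both orthogonal to $\frg z$ at the point $z=y+\nu/\kappa$. By Lemma \ref{lem_normal}, $S$ contains $z+\spn\{\nu,w\}$, and hence the line $y+\RR w$. This forces $\II(w,w)=0$, a contradiction. The same holds at all nearby points, so $\Sigma$ is an affine subspace.
\end{proof}

The first assertion of the next lemma is a counterpart of the fact that the modular vector of a flat metric Lie algebra is isotropic, see \cite{BL}.

\begin{lem}\label{lem_null}
The gradient of $f$ is isotropic. If $s\geq2$ and $f$ is not constant, then $S$ has no component of codimension $s$.
\end{lem}
\begin{proof}
By (\ref{eq_character}), the field $\zeta=f^{-1}\grad f$ commutes with $\frg$. So $\ip{\zeta}{\zeta}$ is a constant $c$ on $D$, and $\ip{\grad f}{\grad f}=cf^2$ on $V$. Comparing degrees gives $c=0$.

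Let $y$ be a generic point of a component of codimension $s\geq2$. Then $f(y)\neq0$. The local flow of $\zeta$ preserves each field in $\frg$, hence $S$, so $\zeta(y)\in P_y^\perp$. The isotropic vectors of $P_y^\perp$ lie in $P_y$. Thus $\zeta(y)\perp\frg y$, which means $\chi=0$. So $f$ is constant.
\end{proof}

\begin{thm}\label{thm_meet}
A homogeneous domain in $\RR^n_s$ meets every negative definite affine subspace of dimension $s$.
\end{thm}
\begin{proof}
For $s=0$, the set $S$ is empty by Proposition \ref{prop_coiso}. Let $s\geq1$. Choose the origin in the given subspace $V_-$ and put $V_+=V_-^\perp$. Write $x=x_++x_-$, and let $|\cdot|$ be the Euclidean norm for which $\ip{x}{x}=|x_+|^2-|x_-|^2$.

We first show $V_-\not\subseteq S$. Suppose otherwise. Given $a\in V_+$ and $b\in V_-$, let $y$ minimize the proper function
\[
\varphi(x)=2|x_+-a|+\sqrt{1+|x_--b|^2}
\]
on $S$. If $y_+\neq a$, then $\varphi$ is smooth at $y$, and $\nu=\grad\varphi(y)$ satisfies $d\varphi(\nu)=\ip{\nu}{\nu}>3$. The orbit of $y$ lies in $S$, so $\nu\perp\frg y$ by minimality. Then $y+\RR\nu\subseteq S$ by Lemma \ref{lem_normal}, which contradicts minimality. Therefore $y_+=a$, and
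\[
|y_--b|\leq\varphi(y)\leq\varphi(b)=2|a|+1.
\]
So the algebraic set $S\cap(a+V_-)$ comes within a fixed distance of every point of $a+V_-$. But a non-zero polynomial has no zeros far out in a suitable open cone, as one sees from its leading form. Hence $a+V_-\subseteq S$ for every $a$, which is absurd.

Let $D'$ be the component of $\{f\neq0\}$ containing $D$. The set $S\cap D'$ has codimension at least two, so $D'\setminus S$ is connected and equals $D$. Since $S\cap V_-$ is nowhere dense in $V_-$, it suffices to show that $D'$ meets $V_-$.

We may assume that $f$ is not constant. Let $\xi_\pm$ be the components of its Euclidean gradient. By Lemma \ref{lem_null}, $|\xi_+|=|\xi_-|\neq0$ on $D'$. Fix $x\in D$ and put $a=-x_+$. The vector field
\[
a-\frac{df(a)}{|\xi_-|^2}\,\xi_-
\]
on $D'$ has norm at most $\sqrt2|a|$ and is tangent to the level sets of $f$, which are closed in $V$. Its integral curve through $x$ therefore exists for all times. At time $1$ it reaches $V_-$.
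\end{proof}

\begin{thm}\label{thm_bundle}
For $s\geq1$, a homogeneous domain in $\RR^n_s$ is diffeomorphic to a vector bundle over a compact homogeneous space of dimension at most $s-1$. Hence the universal cover of a flat homogeneous manifold of signature $(n-s,s)$ is a vector bundle over a manifold of dimension at most $s-1$.
\end{thm}
\begin{proof}
The stabilizer $G_x$ of $x\in D$ is semialgebraic, so it has finitely many components. Choose maximal compact subgroups $C$ of $G_x$ and $K\supseteq C$ of $G$. By Mostow's theorem \cite{mostow}, $G/G_x$ is a vector bundle over $K/C$.

The group $K$ fixes a point, which we take as origin, and preserves a negative definite subspace $V_-$ of dimension $s$. By Theorem \ref{thm_meet} there is $b\in D\cap V_-$. The compact group $K_b$ is conjugate in $G$ to a subgroup of $G_x$, and hence to one of $C$. So $\dim K/C\leq\dim K.b$. The orbit $K.b$ is a point or lies on a sphere in $V_-$, so its dimension is at most $s-1$.
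\end{proof}

The bound is attained by $V\setminus P^\perp$, where $P$ is totally isotropic of dimension $s\geq2$.

\section{Domains with Few Translations}\label{sec_examples}

Give $\RR^5_2$ the coordinates $u,y_0,y_1,y_2,v$ and the metric
\begin{equation}\label{eq_metric}
2\,du\,dv+dy_1^2-4\,dy_0\,dy_2 .
\end{equation}
Define
\[
\tau=y_0+y_1u+y_2u^2,\qquad D_5=\{\tau>0\}.
\]
The polynomial $\tau$ is an affine form of the classical cubic with vanishing Hessian of Gordan, Noether and Perazzo. Using $\tau$ as a coordinate in place of $y_0$ shows that $D_5$ is diffeomorphic to $\RR^5$.

\begin{thm}\label{thm_D5}
$D_5$ is a homogeneous domain with $T=\RR\partial_v$. For all $s\geq2$ and $n\geq5$, the product of $D_5$ with a pseudo-Euclidean space is a homogeneous domain in $\RR^n_s$ which is not translationally isotropic.
\end{thm}
\begin{proof}
The fields $\partial_v$ and
\begin{align*}
X_0&=u\partial_u-v\partial_v+y_0\partial_{y_0}-y_2\partial_{y_2},
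&Y&=\partial_{y_1}-u\partial_{y_0}-2y_2\partial_v,\\
X_1&=\partial_u-y_1\partial_{y_0}-2y_2\partial_{y_1},
&Z&=\partial_{y_2}-u\partial_{y_1}+y_1\partial_v
\end{align*}
are Killing fields, since their linear parts annihilate $2uv+y_1^2-4y_0y_2$. The four fields $X_1,Y,Z,\partial_v$ annihilate $\tau$ and are everywhere independent, while $X_0\tau=\tau$. So the five fields generate a group which preserves $D_5$ and is transitive on it.

A translation preserving $D_5$ preserves the irreducible polynomial $\tau$, and comparing coefficients shows that it lies in $\RR\partial_v$. For the product, $T^\perp$ is the orthogonal space of $\partial_v$ in $\RR^5_2$, which is not totally isotropic.
\end{proof}

The non-zero brackets of these fields are
\begin{equation}\label{eq_brackets}
\begin{gathered}
{[X_0,X_1]}=-X_1,\qquad [X_0,Z]=Z,\qquad [X_0,\partial_v]=\partial_v,\\
[X_1,Z]=Y,\qquad [Y,Z]=3\partial_v .
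\end{gathered}
\end{equation}

\begin{prop}\label{prop_D14}
There is a homogeneous domain in $\RR^{14}_7$ with $T=0$.
\end{prop}
\begin{proof}
Let $V=\bigwedge^1\RR^4\oplus\bigwedge^2\RR^4\oplus\bigwedge^3\RR^4$, with the quadratic form
$p_2\wedge p_2+2p_1\wedge p_3\in\bigwedge^4\RR^4=\RR$ of signature $(7,7)$. Put
\[
\Phi(p)=p_3-p_1\wedge p_2,\qquad D=\{\Phi\neq0\}.
\]
For $a\in\bigwedge^1\RR^4$ and $b\in\bigwedge^2\RR^4$, the fields
\[
(a,\ a\wedge p_1,\ a\wedge p_2),\qquad (0,\ b,\ p_1\wedge b)
\]
are Killing fields and annihilate $\Phi$. They span the tangent spaces of the fibers of $\Phi$, which are connected. Moreover, $\Phi$ is equivariant for the isometric action of $\mathrm{SL}_4(\RR)$, and this group is transitive on $\bigwedge^3\RR^4\setminus\{0\}$. So $D$ is a homogeneous domain.

If the translation by $t$ preserves $\{\Phi=0\}$, then
$t_3=t_1\wedge p_2+p_1\wedge t_2+t_1\wedge t_2$ for all $p_1,p_2$. This forces $t=0$.
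\end{proof}

\section{Signature $(n-2,2)$}\label{sec_index2}

\subsection{The Domains}

Write the metric of $\RR^n_2$ as $2\,du_1dv_1+2\,du_2dv_2+|dz|^2$. For $\Omega\subseteq\RR^2$ let $D_\Omega=\{(u_1,u_2)\in\Omega\}$. Every affine transformation of the $(u_1,u_2)$-plane lifts to an isometry. So if $\Omega$ is an affinely homogeneous domain, then $D_\Omega$ is a translationally isotropic homogeneous domain.

\begin{thm}\label{thm_seven}
Every homogeneous domain in $\RR^n_2$ is isometric to exactly one of the following:
\begin{enumerate}
\item $D_\Omega$, where $\Omega$ is the plane, a half-plane, a quadrant, the punctured plane, the interior of a parabola or the exterior of a parabola;
\item $D_5\times\RR^{n-5}$, where $n\geq5$.
\end{enumerate}
The simply connected flat homogeneous manifolds of signature $(n-2,2)$ are the universal covers of these domains.
\end{thm}

These domains are homogeneous and pairwise affinely inequivalent. So the theorem follows from the next three results.

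\begin{lem}\label{lem_six}
If $P^\perp\subseteq T$ for a totally isotropic plane $P$, then $D$ is one of the six domains $D_\Omega$.
\end{lem}
\begin{proof}
The group $G$ acts affinely on $V/T$ with singular set $S/T$. If $\dim V/T\leq1$, this set has at most one point, and we obtain the plane or the half-plane.

Let $T=P^\perp$. If $S/T$ is finite, it is fixed pointwise. It is then a single point, as the line through two fixed points would be singular. Otherwise $S=\{f=0\}$ by Lemma \ref{lem_null}. As a polynomial on $V/T$, $f$ divides the determinant of two generically independent affine vector fields, so $\deg f\leq2$. Since $f$ has no critical point with non-zero value, ellipses, hyperbolas and pairs of parallel lines are excluded. This leaves a line, two crossing lines or a parabola.
\end{proof}

\begin{lem}\label{lem_codim2}
If $S$ has a component of codimension two, then $P^\perp\subseteq T$ for a totally isotropic plane $P$.
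\end{lem}
\begin{proof}
By Proposition \ref{prop_coiso} and Lemma \ref{lem_null}, all components have the form $\Sigma_j=y_j+P_j^\perp$ with $P_j$ a totally isotropic plane. Suppose $P_1\neq P_2$.

If there is $y\in\Sigma_1\cap\Sigma_2$, then $y+P_1+P_2\subseteq S$ by Lemma \ref{lem_normal}. This subspace lies in some $\Sigma_j$. So $P_1,P_2\perp P_j$, and $P_1=P_j=P_2$, a contradiction.

If $\Sigma_1\cap\Sigma_2=\emptyset$, then $P_1\cap P_2=\RR e$ with $\ip{e}{y_1-y_2}\neq0$. Now $G$ acts on the line $V/e^\perp$ with two fixed points, hence trivially. This is impossible for a group with an open orbit.
\end{proof}

\begin{prop}\label{prop_exception}
Assume that $S=\{f=0\}$, and that there is no totally isotropic plane $P$ with $P^\perp\subseteq T$. Then $n\geq5$ and $D$ is isometric to $D_5\times\RR^{n-5}$.
\end{prop}
\begin{proof}
\emph{Step 1: An invariant isotropic line.}
By Lemma \ref{lem_null} and Theorem \ref{thm_gradient}, $f$ is constant in the direction of an isotropic vector $e\neq0$. Choose coordinates $(u,y,v)\in\RR\times L\times\RR$, with $L$ Lorentzian, $e=\partial_v$ and metric $2\,du\,dv+\ip{dy}{dy}$. Then $f=f(u,y)$, and each $f(u,\cdot)$ has isotropic gradient on $L$.

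By assumption $f$ depends on $y$, so $f(u,\cdot)$ is non-constant for all but finitely many $u$. For these $u$, Theorem \ref{thm_gradient} gives
\begin{equation}\label{eq_slices}
f(u,y)=F_u(\ip{y}{\nu(u)}),
\end{equation}
where $F_u$ is a polynomial and $\nu(u)$ spans a uniquely determined isotropic line. If one line $\RR\nu$ occurred for infinitely many $u$, then $f$ would be a polynomial in $u$ and $\ip{y}{\nu}$, contrary to the assumption. So infinitely many lines occur. Their span $W\subseteq L$ is Lorentzian of dimension at least $3$, and $n\geq5$.

The span $Q$ of the values of $\grad f$ is invariant under the linear parts of $G$. It lies in $W\oplus\RR e$ and projects onto $W$. If $e\notin Q$, then $f$ is a polynomial with isotropic gradient on the Lorentzian space $Q$, and Theorem \ref{thm_gradient} gives $\dim Q=1$, which is false. So $Q=W\oplus\RR e$, and $\RR e=Q\cap Q^\perp$ is invariant.

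\emph{Step 2: The action on the $u$-axis.}
By Step 1, the $u$- and $y$-components of $X\in\frg$ have the form
\begin{equation}\label{eq_fields}
Xu=\alpha u+\alpha',\qquad Xy=Ry+ub+c,
\end{equation}
with $R\in\mathfrak{so}(L)$ and $b,c\in L$. The map $u\mapsto\RR\nu(u)$ is $G$-equivariant, and $R$ preserves $W$.

Suppose $Xu=0$. Then every $\nu(u)$ is an eigenvector of $R$. Distinct isotropic lines in $L$ are not orthogonal, so the eigenvalues on any two of them add up to zero. As there are at least three lines, $R|_W=0$. Now (\ref{eq_character}) and (\ref{eq_slices}) give $\ip{ub+c}{\nu(u)}F_u'=\chi(X)F_u$. Comparing degrees, we find
\begin{equation}\label{eq_kernel}
Xu=0\quad\Longrightarrow\quad R|_W=0,\quad\ip{ub+c}{\nu(u)}=0,\quad\chi(X)=0.
\end{equation}

So $\chi$ and $X\mapsto R|_W$ factor through the image of $\frg$ in the Lie algebra $\mathfrak{aff}(\RR)$ of affine fields on the $u$-axis. At a point $x\in D$ where $du$ and $df$ are independent, the map $X\mapsto((Xu)(x),\chi(X))$ is onto $\RR^2$. Hence this image is all of $\mathfrak{aff}(\RR)$.

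Choose $X_0,X_1\in\frg$ with $X_0u=u$ and $X_1u=1$, and let $R_0,R_1$ be the corresponding operators on $W$. Since $\partial_u$ spans the derived algebra of $\mathfrak{aff}(\RR)$, we have $\chi(X_1)=0$ and $\chi(X_0)\neq0$, and $R_1$ is nilpotent. In Lorentzian signature this implies $R_1^3=0$. By equivariance, (\ref{eq_slices}) holds for all $u$, and we may take
\[
\nu(u)=\exp(uR_1)\nu(0)=\nu_0+u\nu_1+u^2\nu_2 .
\]
Thus $\dim W=3$, with basis $\nu_0,\nu_1,\nu_2$.

\emph{Step 3: The polynomial.}
By (\ref{eq_fields}), $X_1\ip{y}{\nu(u)}$ is a polynomial in $u$ alone, of degree at most $3$. So there is a polynomial $q$ of degree at most $4$ such that $X_1$ annihilates
\[
\theta=\ip{y}{\nu(u)}+q(u).
\]
As $X_1f=0$ and $X_1u=1$, equation (\ref{eq_slices}) shows that $f=F(\theta)$ for one polynomial $F$. From $F'(\theta)\,X_0\theta=\chi(X_0)F(\theta)$ we see that $F'$ divides $F$. So $F$ is a multiple of a power of a linear polynomial. After changing the constant term of $q$, we have $S=\{\theta=0\}$ and $X_0\theta=\mu\theta$ for a constant $\mu$.

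The terms linear in $y$ in this equation give $R_0\nu_j=(j-\mu)\nu_j$ for $j=0,1,2$. Since $R_0$ has trace zero, $\mu=1$. The remaining terms show that $uq'-q$ has degree at most $3$, so $\deg q\leq3$. Every such polynomial has the form $\ip{ub+c}{\nu(u)}$ with $b,c\in W$. Applying the isometry
\[
(u,y,v)\mapsto\bigl(u,\ y+ub+c,\ v-\ip{b}{y}-\tfrac12\ip{b}{b}u\bigr),
\]
we may assume $q=0$.

Finally, $\ip{\nu(u)}{\nu(u')}$ is an even polynomial of degree at most $2$ in $u-u'$. It vanishes for $u=u'$ and is negative otherwise, as the $\nu(u)$ lie in one half of the light cone. After scaling $\nu$ it equals $-\frac12(u-u')^2$. In the coordinates $y_j=\ip{y}{\nu_j}$, the metric on $\RR\times W\times\RR$ is then (\ref{eq_metric}), and $\theta=\tau$. The isometry $y\mapsto-y$ exchanges the two components of $\{\tau\neq0\}$, so $D\cong D_5\times\RR^{n-5}$.
\end{proof}

For $s\leq1$ the only homogeneous domains are $V$ and the half-spaces with degenerate boundary \cite{DI1}. Together with Theorems \ref{thm_D5} and \ref{thm_seven} this gives:

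\begin{cor}
All homogeneous domains in $\RR^n_s$ are translationally isotropic if and only if $s\leq1$ or $(n,s)=(4,2)$.
\end{cor}

\subsection{The Quotients}

Let $k=n-5$ and $D=D_5\times\RR^k$, with Euclidean coordinate $z\in\RR^k$. Given a discrete subgroup $\Lambda\subset\RR^k$ and a homomorphism $\lambda:\Lambda\to\RR$, let $c\in\Lambda$ act on $D$ by
\[
(u,y_0,y_1,y_2,v,z)\mapsto
\bigl(u,\ y_0-\lambda(c)u,\ y_1+\lambda(c),\ y_2,\ v-2\lambda(c)y_2,\ z+c\bigr).
\]
This is the isometry $\exp(\partial_c+\lambda(c)Y)$, where $\partial_c$ is the constant field with value $c$. The $z$-component shows that the action is free and properly discontinuous. Call the quotient $M(\Lambda,\lambda)$.

\begin{thm}\label{thm_quotients}
The flat homogeneous manifolds of signature $(n-2,2)$ whose development image is not translationally isotropic are exactly the $M(\Lambda,\lambda)$. Two of them are isometric if and only if the pairs $(\Lambda,\lambda)$ are equivalent under $\mathrm{O}(k)$.
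\end{thm}
\begin{proof}
By Theorem \ref{thm_seven} we have to find the homogeneous quotients $D/\Gamma$. For $b\in\RR^k$ put $N_b=u\partial_b-\ip{b}{z}\partial_v$, so that
\begin{equation}\label{eq_Nb}
[\partial_c,N_b]=-\ip{b}{c}\partial_v .
\end{equation}
Let $\frn\subset\frg$ be spanned by $\partial_v$, the $\partial_c$, the $N_b$ and $\mathfrak{so}(k)$. The pairs $(b,c)\in W\times W$ with $\ip{ub+c}{\nu(u)}=0$ form a space of dimension two, accounted for by $Y$ and $Z$. So (\ref{eq_kernel}) yields
\[
\frg=\spn\{X_0,X_1,Y,Z\}\oplus\frn ,
\]
where the fields are those of Section \ref{sec_examples}.

Given $(\Lambda,\lambda)$, choose $b\in\RR^k$ with $\ip{b}{c}=3\lambda(c)$ for all $c\in\Lambda$. By (\ref{eq_brackets}) and (\ref{eq_Nb}), the fields $X_0$, $X_1$, $Y$, $Z+N_b$, $\partial_v$ and all $\partial_c$ commute with the action of $\Lambda$. They span every tangent space of $D$, so $M(\Lambda,\lambda)$ is homogeneous.

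For the converse we first show that the fields $X=(A,w)\in\frg$ with $A^2=0$ form the abelian subalgebra
\[
\fra=\RR Y\oplus\RR\partial_v\oplus\{\partial_c\mid c\in\RR^k\}.
\]
The elements of $\fra$ have this property. If $A^2=0$, then nilpotency excludes components along $X_0$ and $\mathfrak{so}(k)$. The operator induced on $e^\perp/\RR e$ has square zero, which excludes $X_1$. Finally, $A\partial_u$ is isotropic. Its squared length is $\beta^2+|b|^2$ if $X$ has the components $\beta Z$ and $N_b$. So $X\in\fra$.

Now let $D/\Gamma$ be homogeneous, and let $\gamma=\exp X\in\Gamma$ as in Lemma \ref{lem_wolf}. It preserves $\tau$ up to a factor, which is $1$ by unipotency. So $\tau\circ\exp(tX)=\tau$ for all integers $t$, hence for all real $t$. Thus $X\in\frg$ and $X\in\fra$. It follows that $\log\Gamma$ is a discrete subgroup of $\fra$.

Its span $\fra_\Gamma$ commutes with a subalgebra $\frl\subseteq\frg$ which is transitive on $D$. The fields in $\frn$ annihilate the four coordinates $u,y_0,y_1,y_2$, so $\frl+\frn=\frg$. An element $\alpha Y+\alpha'\partial_v$ of $\fra_\Gamma$ commutes with $\frl$ and with $\frn$, hence with $Z$ and $X_0$. By (\ref{eq_brackets}) it is zero. Therefore
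\[
\fra_\Gamma=\{\partial_c+\lambda(c)Y+\lambda'(c)\partial_v\},
\]
where $c$ runs through a subspace of $\RR^k$ and $\lambda,\lambda'$ are linear. By (\ref{eq_Nb}), conjugation with a suitable $\exp N_b$ removes $\lambda'$. Hence $D/\Gamma\cong M(\Lambda,\lambda)$.

An isometry $M(\Lambda_1,\lambda_1)\to M(\Lambda_2,\lambda_2)$ lifts to an affine isometry of $D$. The lift preserves $T=\RR\partial_v\oplus\RR^k$ and induces some $g\in\mathrm{O}(k)$ on $T/\RR\partial_v$. It also preserves $\spn\{Y,\partial_v\}$, the space of fields in $\fra$ with values in $T^\perp$. As $\ip{Y}{Y}=1$, it maps $Y$ to $\pm Y$ modulo $\partial_v$. So $g\Lambda_1=\Lambda_2$ and $\lambda_2\circ g=\pm\lambda_1$, and one of $\pm g$ is the required equivalence. The converse is clear.
\end{proof}

\begin{remark}
The remaining flat homogeneous manifolds of signature $(n-2,2)$ are those classified by Duncan and Ihrig \cite[Theorem 3.1]{DI3}, with the complete case taken from Wolf \cite{wolf2} as explained in \cite{supplement}. Adding the spaces $M(\Lambda,\lambda)$ completes the classification.
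\end{remark}

\section{The Open Orbits of the Centralizer}\label{sec_centralizer}

The signature is arbitrary again. Fix a group $\Gamma$ and a representation $\varrho:\Gamma\to\mathrm{O}(V)$. The isometric actions with linear part $\varrho$ are given by $\gamma.x=\varrho(\gamma)x+a(\gamma)$, where $a$ lies in the space $\mathrm{Z}^1(\Gamma,V)$ of cocycles. The coboundary of $w\in V$ is $\delta w:\gamma\mapsto\varrho(\gamma)w-w$. Moving the origin to $x$ replaces $a$ by $a_x=a+\delta x$.

Let $\cE$ be the algebra of endomorphisms of $V$ commuting with $\varrho(\Gamma)$. It is closed under the adjoint $B\mapsto B^*$. Let $\cE^-$ be the space of its skew-adjoint elements and $J=J^*$ its Jacobson radical. The algebra $\cE$ acts on $\mathrm{Z}^1(\Gamma,V)$ by composition, and $\delta$ is $\cE$-linear. An \emph{invariant form} on an $\cE$-module is a symmetric real bilinear form $h$ with $h(Bb,c)=h(b,B^*c)$ for all $B\in\cE$.

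\begin{defn}
A submodule $H\subseteq\mathrm{Z}^1(\Gamma,V)$ is \emph{admissible} if it is cyclic, contains $\delta V$, and $\delta V$ lies in the kernel of every invariant form on $H$.
\end{defn}

\begin{lem}\label{lem_skew}
If $H=\cE a$, then
\[
\cE^-a=\{b\in H\mid h(a,b)=0\text{ for all invariant forms }h\text{ on }H\}.
\]
\end{lem}
\begin{proof}
For $B\in\cE^-$ we have $h(a,Ba)=-h(Ba,a)$, so $h(a,Ba)=0$. Conversely, let $\varphi$ be a linear form on $H$ which vanishes on $\cE^-a$. The expression $\varphi(B^*Ca)$ is symmetric in $B,C\in\cE$, because $B^*C-C^*B\in\cE^-$. So it depends only on $Ba$ and $Ca$. It defines an invariant form $h$ with $h(a,\cdot)=\varphi$.
\end{proof}

\begin{thm}\label{thm_centralizer}
Let $\Gamma$ act on $V$ with cocycle $a$, and put $H=\cE a+\delta V$. The centralizer of the action in $\Iso(V)$ has an open orbit if and only if $H$ is admissible. In this case:
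\begin{enumerate}
\item There is a surjective affine map
\[
\pi=(\pi_i):V\to\prod_i\mat_{d_i\times t_i}(\KK_i),\qquad
\KK_i\in\{\RR,\mathbb{C},\mathbb{H}\},\quad t_i\leq d_i,
\]
such that the orbit of $x$ is open if and only if each $\pi_i(x)$ has rank $t_i$.
\item The kernel of the linear part of $\pi$ contains its orthogonal space. In particular, every open orbit is translationally isotropic.
\item The centralizer is transitive if and only if $\delta V\subseteq JH$.
\end{enumerate}
\end{thm}
\begin{proof}
The Killing field with linear part $B$ and value $w$ at $x$ is $\Gamma$-invariant if and only if $B\in\cE^-$ and $Ba_x=\delta w$. So the orbit of $x$ is open if and only if $\delta V\subseteq\cE^-a_x$.

If this holds, then $a_x$ generates $H$. By Lemma \ref{lem_skew},
\[
h(Ba_x,\delta w)=h(a_x,\delta B^*w)=0
\]
for all $B\in\cE$, $w\in V$ and all invariant forms $h$. So $H$ is admissible. Conversely, if $H$ is admissible, the same lemma shows that the orbit of $x$ is open whenever $a_x$ generates $H$. Assume from now on that $H$ is admissible.

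(1) A bar denotes reduction modulo $J$. By Wedderburn's theorem,
\begin{equation}\label{eq_wedderburn}
\bar\cE=\prod_i\mat_{m_i}(\KK_i),\qquad
\bar H=H/JH=\bigoplus_i\mat_{m_i\times r_i}(\KK_i).
\end{equation}
By Nakayama's lemma, an element generates $H$ if and only if its $i$th matrix has rank $r_i$ for each $i$. As $H$ is cyclic, $r_i\leq m_i$. We choose the decomposition so that the image of the submodule $\delta V$ consists of the matrices supported in the first $t_i$ columns.

The $i$th matrix of $\bar a_x$ is then $(x_i\mid C_i)$, where $x\mapsto(x_i)_i$ is affine and surjective and $C_i$ does not depend on $x$. The $r_i-t_i$ columns of $C_i$ are independent, since $a$ generates $H/\delta V$. Let $\pi_i(x)$ be $x_i$ with its columns taken modulo the column space of $C_i$, and put $d_i=m_i-r_i+t_i\geq t_i$. Then $a_x$ generates $H$ if and only if each $\pi_i(x)$ has rank $t_i$. This proves (1) and the existence of an open orbit.

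(2) The kernel in question contains the submodule $U=\{w\in V\mid\delta w\in JH\}$, so it suffices to prove $U^\perp\subseteq U$. The map $\delta$ embeds $V/U$ as a direct summand in the semisimple module $\bar H$. Any invariant form on $V/U$ therefore extends to $\bar H$ and pulls back to $H$. By admissibility it is zero.

Since $JV\subseteq U$ and $J^*=J$, we have $JU^\perp=0$. So $U^\perp$ is semisimple, and $U^\perp=(U\cap U^\perp)\oplus Q$ for a submodule $Q$. The scalar product is non-degenerate on $Q$. The orthogonal projection $V\to Q$ is $\cE$-linear and vanishes on $U$, so it pulls the scalar product back to an invariant form on $V/U$. This form is zero, and hence $Q=0$.

(3) The centralizer is transitive if and only if all its orbits are open. By (1), this means that all $t_i$ vanish.
\end{proof}

Every admissible module occurs, as one can take for $a$ any of its generators. It remains to decide when two actions are conjugate. The answer is a version of Witt's extension theorem, and we use the customary method of reducing modulo the radical and lifting.

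\begin{thm}\label{thm_invariants}
Let $a,a'$ be the cocycles of two actions with linear part $\varrho$ whose centralizers have open orbits. The actions are conjugate by an isometry of $V$ if and only if they have the same module $H$ and $h(a,a)=h(a',a')$ for every invariant form $h$ on $H$.
\end{thm}
\begin{proof}
Conjugacy means that $a'\in ga+\delta V$ for some $g\in\cE$ with $g^*g=1$. By admissibility, this preserves $H$ and the numbers $h(a,a)$. For the converse we may move the origins so that both $a$ and $a'$ generate $H$.

Consider (\ref{eq_wedderburn}). On a simple factor stable under $*$, the involution is the adjoint for a non-degenerate Hermitian or skew-Hermitian form on $\KK_i^{m_i}$, relative to a possibly trivial involution of $\KK_i$ (see \cite[Chapter I]{KMRT}). Every real linear function of the Gram matrix of the $r_i$ columns is the quadratic form of an invariant form on $H$. So the columns of $\bar a$ and of $\bar a'$ are independent families with equal Gram matrices. By Witt's theorem, an isometry of $\KK_i^{m_i}$ maps one family to the other.

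If $*$ exchanges two factors, their simple modules are dual to each other. The columns of $\bar a$ then define an injection $\iota:\KK^r\to\KK^m$ and a surjection $p:\KK^m\to\KK^{r'}$, and those of $\bar a'$ define $\iota'$ and $p'$. As before, $p\iota=p'\iota'$. The map $\iota'\iota^{-1}$ sends $\ker p\cap\operatorname{im}\iota$ onto $\ker p'\cap\operatorname{im}\iota'$. Extend it first so that it maps $\ker p$ isomorphically onto $\ker p'$, and then to a complement of $\ker p+\operatorname{im}\iota$ by choosing preimages under $p'$. This gives $g\in\mathrm{GL}_m(\KK)$ with $g\iota=\iota'$ and $p'g=p$.

Altogether, $\bar a'=\bar g\bar a$ for some $\bar g\in\bar\cE$ with $\bar g^*\bar g=1$. If $g_0\in\cE$ is any lift of $\bar g$, then $g_0(g_0^*g_0)^{-1/2}$ is an orthogonal lift, the root being given by the finite binomial series in $1+J$. So we may assume $\bar a=\bar a'$.

Now $b=a+a'$ generates $H$, and $h(b,a-a')=0$ for all $h$. By Lemma \ref{lem_skew}, $a-a'=Bb$ with $B\in\cE^-$, and $\bar B\bar b=0$. The annihilator of $\bar b$ is $\bar\cE\bar\varepsilon$ for an idempotent $\bar\varepsilon$. Since $JH=Jb$, it has a lift $\varepsilon\in\cE$ with $\varepsilon b=0$. From $\bar B=\bar B\bar\varepsilon$ and skew-adjointness we get $\bar B=\bar\varepsilon^*\bar B\bar\varepsilon$. Replacing $B$ by $B-\varepsilon^*B\varepsilon$, we may thus assume $B\in J$. Then $(1+B)^{-1}(1-B)$ is orthogonal and maps $a$ to $a'$.
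\end{proof}

\begin{remark}
A discrete group with transitive centralizer acts freely and properly \cite[Proposition 7.2]{BG}. So Theorems \ref{thm_centralizer} and \ref{thm_invariants}, applied to faithful actions with discrete image, classify the complete flat homogeneous manifolds with marked fundamental group $\Gamma$ and linear holonomy $\varrho$.
\end{remark}

\section{Non-Degenerate Orbits}\label{sec_nondeg}

Let $M=V/\Gamma$ be complete and homogeneous. In this section $G$ denotes the real Zariski closure of $\Gamma$, a unipotent group in which $\Gamma$ is a lattice. By \cite[Section 4]{globke}, its Lie algebra $\frg$ is at most 2-step nilpotent with $XY=\frac12[X,Y]$ as affine matrices, its orbits are affine subspaces, and their metric induces an invariant scalar product on $\frg$, possibly degenerate.

\begin{prop}\label{prop_nondeg}
The groups $G$ with non-degenerate orbits are exactly the following. Take an at most 2-step nilpotent Lie algebra $\frg$ with a non-degenerate invariant scalar product, whose simply connected group has a lattice. Take a pseudo-Euclidean space $V_0$ and a representation $\sigma:\frg\to\mathfrak{so}(V_0)$ with $\sigma(X)^2=0$ for all $X$. Let $X\in\frg$ act on $V=\frg\oplus V_0$ by the Killing field
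\[
(x,z)\mapsto\bigl(X+\tfrac12[X,x],\ \sigma(X)z\bigr).
\]
\end{prop}
\begin{proof}
Given $G$, identify the orbit of $0$ with $\frg$ and let $V_0$ be its orthogonal space. By the facts just recalled, the action has the stated form.

Conversely, polarization gives $\sigma(X)\sigma(x)=\frac12\sigma([X,x])$. So for $w\in V_0$ the map $b_w:\frg\to V_0$, $x\mapsto\sigma(x)w$, intertwines the linear parts, and so does its adjoint $b_w^*$. It follows that the Killing fields
\[
\bigl(Y+\tfrac12[x,Y],\ 0\bigr),\qquad\bigl(-b_w^*z,\ w+\sigma(x)w\bigr)
\qquad(Y\in\frg,\ w\in V_0)
\]
commute with $\frg$. They span $V$ at every point, so the centralizer is transitive.
\end{proof}

\begin{example}
Let $\frg$ be the butterfly algebra of \cite[Section 5]{globke}. It maps onto the Heisenberg algebra, which has a non-abelian representation on $\RR^8_4$ by skew-adjoint operators of square zero \cite[Example 6.2]{BG}. We obtain complete spaces of signature $(7,7)$ with non-degenerate orbits and non-abelian linear holonomy. So the assertion in \cite[Proposition 5.1]{globke} that the linear holonomy is abelian holds only for its restriction to the orbits.
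\end{example}

\appendix
\section{Polynomials with Isotropic Gradient}\label{sec_appendix}

The first paragraph of the following proof is the classical argument for quasi-translations, which goes back to Gordan and Noether (see \cite{debondt}). The use of the Codazzi equation is in the spirit of Magid's work on Lorentzian isoparametric hypersurfaces \cite{magid}.

\begin{thm}\label{thm_gradient}
Let $f$ be a non-constant real polynomial on $\RR^n_s$ with isotropic gradient.
\begin{enumerate}
\item If $s=1$, then $f$ is a polynomial in $\ip{x}{e}$ for an isotropic vector $e$.
\item If $s=2$, then $df(e)=0$ for some constant isotropic vector $e\neq0$.
\end{enumerate}
\end{thm}
\begin{proof}
Put $\xi=\grad f$ and $N=\nabla\xi$, a field of self-adjoint operators. Differentiating $\ip{\xi}{\xi}=0$ gives $N\xi=0$. So the integral curves of $\xi$ are lines, and $\xi(x+t\xi(x))=\xi(x)$. The map $x\mapsto x+t\xi(x)$ thus has the polynomial inverse $x\mapsto x-t\xi(x)$. Its Jacobian determinant $\det(I+tN(x))$ is a unit in $\RR[t,x]$, hence equal to $1$. So $N$ is nilpotent.

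Let $\II(a,b)=\ip{Na}{b}$ for $a,b\in\xi^\perp$. This form corresponds to a nilpotent self-adjoint operator $\bar N$ on $\xi^\perp/\RR\xi$. We work on a small ball on which $\xi\neq0$ and $\II$ has constant rank.

Suppose $\II=0$. This always holds for $s=1$, since $\xi^\perp/\RR\xi$ is then definite. The distribution $\xi^\perp$ is parallel along itself, so $f$ is constant near $x$ on the hyperplane $x+\xi(x)^\perp$, and hence on all of it. Hyperplanes on which $f$ takes different values are parallel. By continuity the line $\RR\xi$ is constant, and both assertions follow.

Now let $s=2$ and $\II\neq0$. The last non-zero power of $\bar N$ has totally isotropic image in the Lorentzian space $\xi^\perp/\RR\xi$. This image is a line in $\ker\bar N$, represented by a vector $\ell$. Let $P=\spn\{\xi,\ell\}$, a totally isotropic plane. The operator induced by $\bar N$ on the definite space $P^\perp/P$ is zero, so $\II$ vanishes on $P^\perp\times P^\perp$. With the notation $(p\vee q)(b,c)=\ip{p}{b}\ip{q}{c}+\ip{q}{b}\ip{p}{c}$, it follows that
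\[
\operatorname{Hess}f=\ell\vee w+\xi\vee r
\]
for some $w\in\xi^\perp$ and $r\in V$. Here $w\in P^\perp$, because $\II(\ell,\cdot)=0$. If $\II$ has rank one, we may take $w=\varphi\ell$ with $\varphi\neq0$. Otherwise it has rank two, and $\ip{w}{w}>0$. As $\ell$ represents the image of $\bar N$ or of $\bar N^2$, respectively, all these fields can be chosen smooth.

The third derivative of $f$ is symmetric. Restrict it to $\xi^\perp$ and subtract the symmetric form $\II(a,b)\ip{r}{c}+\II(a,c)\ip{r}{b}+\II(b,c)\ip{r}{a}$. We find that
\[
C(a,b,c)=(\nabla_a\ell\vee w+\ell\vee\nabla_aw)(b,c)-\ip{r}{a}\II(b,c)
\]
is symmetric in $a,b,c\in\xi^\perp$. Put $\beta(a,b)=\ip{\nabla_a\ell}{b}$, so that $\beta(a,\ell)=0$. Then
\begin{equation}\label{eq_codazzi}
C(a,b,c)=\beta(a,b)\ip{w}{c}+\beta(a,c)\ip{w}{b}
\qquad(a\in\xi^\perp,\ b,c\in P^\perp).
\end{equation}
We claim that $\beta(a,b)=0$ for $a,b\in P^\perp$. Choose $k\in\xi^\perp$ with $\ip{k}{\ell}=1$. In rank one, (\ref{eq_codazzi}) gives
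\[
2\varphi\,\beta(a,b)=C(a,b,k)=C(k,a,b)=0.
\]
In rank two it gives
\[
-\beta(a,w)=\ip{\nabla_aw}{\ell}=C(a,\ell,k)=C(k,a,\ell)=0.
\]
So $C(a,b,w)=\ip{w}{w}\beta(a,b)$, and $\beta$ is symmetric on $P^\perp$. Then $\beta(w,\cdot)$ vanishes on $P^\perp$ as well. Hence $C(w,a,b)=0$ by (\ref{eq_codazzi}), and the claim follows.

We have shown that $\nabla_a\ell$ and $\nabla_a\xi$ lie in $P$ for all $a\in P^\perp$. So the distribution $P^\perp\subset\xi^\perp$ is parallel along itself. As before, $f$ is constant on each entire affine subspace $x+P(x)^\perp$. If $f(x)\neq f(x')$, the two subspaces are disjoint, so $P(x)\cap P(x')\neq0$. By continuity this holds for all $x,x'$ in the ball.

If $P$ is constant, take any $e\in P\setminus\{0\}$. Otherwise two of the planes intersect in a line $\RR e$. A third plane not containing $e$ would meet them in lines $\RR e_1$ and $\RR e_2$. Then $e,e_1,e_2$ would span a totally isotropic space of dimension three, which is impossible. So $e\in P(x)\subset\xi(x)^\perp$ for all $x$ in the ball, and $df(e)=0$ everywhere.
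\end{proof}

\end{document}
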